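\documentclass[aps,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\heff}{h_{\text{eff}}}
\newcommand{\tH}{\tau_{\text{H}}}
\newcommand{\freg}{f_{\text{reg}}}
\newcommand{\ffl}{f_{\text{fl}}}
\newcommand{\Weq}{W_{\text{eq}}}
\newcommand{\veff}{v_{\text{eff}}}
\newcommand{\reg}{{\text{reg}}}
\newcommand{\ch}{{\text{ch}}}
\newcommand{\ud}{\text{d}}
\newcommand{\ue}{\text{e}}
\newcommand{\ui}{\text{i}}
\newcommand{\un}{\text{n}}
\newcommand{\uf}{\text{f}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bulk}{{\cal B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Exact statistics of the flooding of regular islands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the random matrix model introduced by B\"acker, Ketzmerick, and
Monastra for the flooding of a regular torus by chaotic states. The
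distribution of the weight of the eigenstates on the torus is obtained for
every coupling strength and every ratio of the numbers of regular and chaotic
states, with and without time reversal symmetry. The derivation is rigorous
and rests on an identity for eigenvectors which is exact at finite matrix
size. We give the fraction of regular eigenstates explicitly, including its
weak dependence on that ratio. Flooding becomes complete when the product of
tunneling rate and Heisenberg time is large compared to $1/\heff$. The earlier
estimate of this threshold was of order $1/\heff^2$.
\end{abstract}

\maketitle

\section{Introduction}

In a typical Hamiltonian system, islands of regular motion are embedded in a
chaotic sea. According to the semiclassical eigenfunction hypothesis
\cite{Per73,Ber77} the eigenstates follow this division when the effective
Planck constant $\heff$ tends to zero. At finite $\heff$ the two kinds of
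regions communicate by dynamical tunneling \cite{DavHel81,BohTomUll93}. If the
chaotic sea is large, even a small tunneling rate can destroy the regular
states, and the chaotic states then spread into the island \cite{Huf02}. This
is known as flooding. A quantized torus with tunneling rate $\gamma$ keeps its
regular states as long as $\gamma\tH$ is small, where $\tH$ is the Heisenberg
time of the sea \cite{BKM05}.

B\"acker, Ketzmerick, and Monastra \cite{BKM07} described this process by the
distribution $P(W)$ of the weight $W$ of an eigenstate on the torus. They
proposed a random matrix model with two parameters, the coupling strength $v$
and the ratio $\alpha$ of the numbers of regular and chaotic basis states.
They diagonalized it numerically and found that it reproduces the statistics
of a kicked system. They also concluded that the fraction $\freg$ of surviving
regular states is independent of $\alpha$, raised the possibility of an
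analytical expression for it, and estimated that all eigenstates flood the
torus from $v\approx 1/(2\alpha)$ on. Later work addressed the consequences
for spectra \cite{Rud12} and for wave packets \cite{Bit14}. In the latter case
the same model was evaluated numerically and approximated by a $2\times2$
matrix.

Analytical results are known for a \emph{single} state coupled to a chaotic
background. They include the distribution of tunneling splittings
\cite{LeyUll96} and the survival probability of a doorway state \cite{KSA10}.
Closest to our problem is the work of Kohler, Guhr, and {\AA}berg
\cite{KGA10}, who computed an overlap distribution which approximates that of
the largest weight at weak coupling. The case of many doorway states was left
open in Ref.~\cite{KSA10}. In a different regime, where a basis state is
spread over a diverging number of levels, the eigenvector components of
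deformed random matrices are known to be asymptotically Gaussian with a
Lorentzian variance \cite{Ben20,BogSie18}; see Refs.~\cite{CEH26,FSS26} for
recent developments. Flooding falls into neither class. The number of regular
states is proportional to the matrix size, their resonances may overlap, and
one eigenstate may carry a finite part of a basis state.

In this paper we solve the model of Ref.~\cite{BKM07} for all $v$ and
$\alpha$. We find the law of the whole regular component of an eigenstate,
for general regular levels and couplings. It is that of a normalized Gaussian
vector, weighted by its squared norm before normalization. For one torus the
two-parameter family $P(W)$ then reduces to an explicit function of one
parameter,
\begin{equation} \label{kappa}
  \kappa = 2\pi^2\alpha v^2 \ .
\end{equation}
The solution yields $\freg$ and shows that its independence of $\alpha$ holds
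only up to terms of order $\alpha^2$. It also shows that complete flooding
sets in at $v$ of order $\alpha^{-1/2}$ rather than $\alpha^{-1}$.

Section \ref{Model} defines the model, states the result for its eigenstates,
and deduces $P(W)$. The proof takes the next two sections. In section
\ref{Finite} we solve a related ensemble at finite size, and in section
\ref{Comparison} we show that the two ensembles locally have the same
eigenstates. The fractions of regular and of flooding eigenstates are the
subject of sections \ref{Regular} and \ref{Flooding}. Section \ref{Summary}
collects the conclusions.

\section{Random Matrix Model} \label{Model}

\subsection{Definition}

We measure energies in units of the mean chaotic level spacing. For $n$
regular and $N$ chaotic basis states let
\begin{equation} \label{H}
  H = \begin{pmatrix} \diag(e_k) & V \\ V^\dagger & \diag(x_j)
      \end{pmatrix} \ .
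\end{equation}
The chaotic levels $x_j\in[0,N)$ are such that $\ue^{2\pi\ui x_j/N}$ are the
eigenvalues of a matrix from the circular orthogonal ensemble ($\beta=1$) or
the circular unitary ensemble ($\beta=2$). The $V_{kj}$ are centered Gaussian
variables with $\EE|V_{kj}|^2=v_k^2$, independent of each other and of the
$x_j$. Gaussian variables and eigenvectors are always real for $\beta=1$. For
$\beta=2$ they are complex, and Gaussian variables have a uniform phase. We
write $\EE$ for the ensemble average and $\langle\cdot\rangle$ for averages
over auxiliary variables.

The regular levels $e_k\in[0,N]$ are deterministic. We assume that, for a
fixed constant $c_0$,
\begin{equation} \label{assumption}
  n\le c_0N \ , \qquad c_0^{-1}\le v_k\le c_0 \ , \qquad
  \#\{k: E\le e_k\le E+1\}\le c_0\ln N \quad\text{for all } E \ .
\end{equation}
The eigenvalues of $H$ are denoted by $E_j$ and orthonormal eigenvectors by
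$\psi_j=(\psi_j^\reg,\psi_j^\ch)$. Their weights are $W_j=|\psi_j^\reg|^2$.

The model of Ref.~\cite{BKM07} for one torus is the case $\beta=1$ of
\begin{equation} \label{torus}
  v_k=v \ , \qquad e_k=(k+\chi)\frac{N}{n} \quad (k=0,\dots,n-1) \ , \qquad
  \frac nN\to\alpha>0 \ ,
\end{equation}
with an offset $\chi\in[0,1]$. Its relation to the kicked system is
\cite{BKM07}
\begin{equation} \label{dictionary}
  \gamma\tH=(2\pi v)^2 \ , \qquad \heff=\Weq=\frac{\alpha}{1+\alpha} \ ,
\end{equation}
where $\Weq$ is the mean weight.

\subsection{Eigenstates}

For $0<E<N$ we introduce the Lorentzians
\begin{equation} \label{Lorentz}
  L_k(E)=\frac{v_k^2}{\big(E-e_k-v_k^2\Lambda(E)\big)^2+\pi^2v_k^4} \ ,
  \qquad \Lambda(E)=\ln\frac{E}{N-E} \ ,
\end{equation}
where $v_k^2\Lambda$ is the level shift caused by the finite band. Let $\xi_E$
be the vector with the $n$ components $\sqrt{L_k(E)}\,g_k$. Here and below the
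$g_k$ are independent centered Gaussian variables with
$\langle|g_k|^2\rangle=1$.

Our main result is the following. \emph{Assume \eqref{assumption}. Let
$F(E,x)$ be a real function of the energy and of a vector $x$ in the unit ball
of the regular subspace. Suppose that $F$ does not depend on the overall phase
of $x$, that $|F|\le1$, and that $F$ has Lipschitz constant at most $1$ in
each argument. Then, as $N\to\infty$,}
\begin{equation} \label{main}
  \EE\sum_{j=1}^{N+n}F(E_j,\psi_j^\reg)=\int_0^N m_F(E)\,\ud E+o(N) \ ,
  \qquad
  m_F(E)=\bigg\langle(1+|\xi_E|^2)\,
     F\bigg(E,\frac{\xi_E}{\sqrt{1+|\xi_E|^2}}\bigg)\bigg\rangle \ ,
\end{equation}
\emph{uniformly in $F$, $n$, the $e_k$, and the $v_k$.}

The proof is given in sections \ref{Finite} and \ref{Comparison}. Since $F$
may vary on the scale of one level spacing, Eq.~\eqref{main} resolves the
position of an eigenstate relative to the regular levels. Since the $v_k$ may
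differ, it also gives the joint distribution of the weights on several tori.
These weights are $Y_m/(1+\sum_{m'}Y_{m'})$, where $Y_m$ is the part of
$|\xi_E|^2$ which belongs to the $m$-th torus.

\subsection{Distribution of weights}

We specialize to Eq.~\eqref{torus} and to $F=f(|x|^2)$ with a Lipschitz
function $f$. It suffices to integrate in Eq.~\eqref{main} over the bulk
\begin{equation}
  \bulk=\big[N/\ln^2N,\; N-N/\ln^2N\big] \ ,
\end{equation}
see Eq.~\eqref{sumrule} below. There the phase
$\varphi=2\pi[(E-v^2\Lambda(E))\,n/N-\chi]$ has derivative $2\pi\alpha+o(1)$,
so that it becomes uniformly distributed modulo $2\pi$. Extending the sum in
$|\xi_E|^2$ to all integers $k$ adds a positive term with mean $o(1)$. As
$(1+Y)f(Y/(1+Y))$ is Lipschitz in $Y\ge0$, we may replace $|\xi_E|^2$ by
$\alpha Z$, where
\begin{equation} \label{Z}
  Z=\sum_{k\in\mathbb Z}\frac{2\kappa\,|g_k|^2}{(\varphi-2\pi k)^2+\kappa^2}
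\end{equation}
and $\varphi$ is uniform on $[-\pi,\pi]$. Thus the mean distribution of the
weights converges weakly, and its limit satisfies
\begin{equation} \label{law}
  \int_0^1 f(W)P(W)\,\ud W=\frac{1}{1+\alpha}
  \Big\langle(1+\alpha Z)\,f\Big(\frac{\alpha Z}{1+\alpha Z}\Big)
  \Big\rangle \ .
\end{equation}

The Gaussian averages in $\langle\ue^{-sZ}\rangle$ factorize. Because
$\cosh\kappa-\cos\varphi$ is proportional to the product of the factors
$(\varphi-2\pi k)^2+\kappa^2$, we obtain for $s>-\beta\kappa/4$
\begin{equation} \label{Phi}
  \Phi(s)=\langle\ue^{-sZ}\rangle=\frac1\pi\int_0^\pi
  \left(\frac{\cosh\kappa-\cos\varphi}{\cosh\kappa_s-\cos\varphi}
  \right)^{\beta/2}\ud\varphi \ , \qquad
  \kappa_s=\sqrt{\kappa^2+4\kappa s/\beta} \ .
\end{equation}
To invert this we use the generating function of the Gegenbauer polynomials,
\begin{equation}
  (2\cosh\kappa_s-2\cos\varphi)^{-\beta/2}
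  =\sum_{l\ge0}C_l^{(\beta/2)}(\cos\varphi)\,\ue^{-(l+\beta/2)\kappa_s} \ .
\end{equation}
For $b>0$ the function $\ue^{-b\kappa_s}$ is the Laplace transform of the
positive function
$b\sqrt{\kappa/(\pi\beta z^3)}\exp[-\beta\kappa z/4-b^2\kappa/(\beta z)]$. The
bound $|C_l^{(\beta/2)}(\cos\varphi)|\le l+1$ justifies termwise inversion.
Hence $Z$ has the density
\begin{align}
  p_\kappa(z)&=\sqrt{\frac{\kappa}{\pi\beta z^3}}\;\ue^{-\beta\kappa z/4}
   \sum_{l\ge0}\Big(l+\frac\beta2\Big)\,\mu_l\,
   \exp\Big[-\Big(l+\frac\beta2\Big)^2\frac{\kappa}{\beta z}\Big] \ ,
   \label{p}\\
  \mu_l&=\frac1\pi\int_0^\pi(2\cosh\kappa-2\cos\varphi)^{\beta/2}\,
   C_l^{(\beta/2)}(\cos\varphi)\,\ud\varphi \ .
\end{align}
For $\beta=1$ the $C_l^{(1/2)}$ are the Legendre polynomials. For $\beta=2$
one has $\mu_l=2\cosh\kappa$ for even $l$ and $\mu_l=-2$ for odd $l$. A change
of variables in Eq.~\eqref{law} finally gives
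\begin{equation} \label{PW}
  P(W)=\frac{1}{\alpha(1+\alpha)(1-W)^3}\;
       p_\kappa\!\left(\frac{W}{\alpha(1-W)}\right) \ .
\end{equation}
This is the distribution which was sampled numerically in Ref.~\cite{BKM07}.
Since it has no atoms, the mean fraction of eigenstates in any interval of
weights converges as well.

\section{Exact Solution at Finite Size} \label{Finite}

\subsection{Lorentzian ensemble}

We use the following standard properties of an $N\times N$ matrix $U$ from the
two circular ensembles \cite{Mehta,Forrester}.

a) Its law is invariant under $U\to TUT$ for a fixed unitary $T$, which is to
be symmetric if $\beta=1$. In particular it is invariant under
$U\to\ue^{\ui t}U$, and the mean density of the eigenphases is constant.

b) The matrix of eigenvectors can be taken Haar distributed on the orthogonal
or unitary group, independently of the eigenphases.

c) The two-point correlation function is at most an absolute constant times
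the squared density. The variance of the number of eigenphases in an arc is
$O(\ln N)$, uniformly in the arc.

The self-adjoint matrices $C$ defined by $U=(1+\ui C)(1-\ui C)^{-1}$ form the
Lorentzian ensemble \cite{Bro95}. We add such a matrix to the chaotic block of
a \emph{fixed} self-adjoint matrix $H_0$, which is real if $\beta=1$:
\begin{equation} \label{HL}
  H_{\rm L}=H_0+\begin{pmatrix}0&0\\0&\lambda C\end{pmatrix} \ , \qquad
  H_0=\begin{pmatrix}A&V\\V^\dagger&B\end{pmatrix} \ , \qquad \lambda>0 \ .
\end{equation}
Let $\Pi$ be the projector onto the chaotic subspace. We only assume that no
eigenvector of $H_0$ lies in the regular subspace. Then all eigenvalues of
$H_0-\ui\lambda\Pi$ are in the open lower half plane, and for real $E$ we can
define
\begin{equation} \label{rho}
  G(E)=(E-H_0+\ui\lambda\Pi)^{-1} \ , \qquad
  \rho(E)=\frac{G^\dagger-G}{2\pi\ui}=\frac\lambda\pi\,G\,\Pi\,G^\dagger \ .
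\end{equation}
The trace of $\rho$ is a sum of $N+n$ normalized Lorentzians, so that
$\int\Tr\rho\,\ud E=N+n$.

\subsection{Eigenstates}

\emph{Almost surely $H_{\rm L}$ has a simple spectrum. For every measurable
function $F(E,\psi)\ge0$ which does not depend on the phase of $\psi$, the
eigenvalues and normalized eigenvectors of $H_{\rm L}$ satisfy}
\begin{equation} \label{exact}
  \EE\sum_jF(E_j,\psi_j)=\int_{-\infty}^\infty\ud E\,
  \Big\langle|\zeta|^2\,F\Big(E,\frac{\zeta}{|\zeta|}\Big)\Big\rangle \ ,
\end{equation}
\emph{where $\zeta$ is a centered Gaussian vector with covariance $\rho(E)$.}

At fixed $E$ the normalized measure on the right is known in quantum
information and statistical mechanics as the Scrooge or Gaussian adjusted
projected measure \cite{JRW94,GLTZ06}. To prove Eq.~\eqref{exact} we write the
eigenvalue problem as a scattering quantization condition \cite{DorSmi92} and
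average over an overall phase. A similar passage from eigenstates to
eigenvectors of a unitary matrix is used for quantum graphs \cite{BerWin10}.

By rescaling the energy we may take $\lambda=1$. For $E$ outside the spectrum
of $A$ let
\begin{equation}
  J=\begin{pmatrix}(E-A)^{-1}V\\1\end{pmatrix} \ , \qquad
  D=E-B-V^\dagger(E-A)^{-1}V \ , \qquad R=(1+D^2)^{-1/2} \ .
\end{equation}
The eigenvectors of $H_{\rm L}$ at energy $E$ are the vectors $Jy$ with
$(C-D)y=0$. The energy derivative of $D$ is $D'=J^\dagger J$. The matrix
$T=(1+\ui D)R$ is unitary, and it is symmetric for $\beta=1$. By a),
\begin{equation}
  U_E=T^{-1}UT^{-1}
\end{equation}
belongs to the circular ensemble for every fixed $E$. With $y=Ru$ the equation
$U_Eu=u$ reads $(1+\ui C)(1-\ui D)y=(1-\ui C)(1+\ui D)y$, which is $(C-D)y=0$.
The eigenvectors of $H_{\rm L}$ at energy $E$ are therefore the vectors $JRu$
with $U_Eu=u$.

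Between consecutive eigenvalues of $A$ we label the eigenphases
$\vartheta_a(E)$ and unit eigenvectors $u_a(E)$ of $U_E$ analytically
\cite{Kato}. From $T^2=2(1-\ui D)^{-1}-1$ we get
\begin{equation}
  T^{-1}T'+T'T^{-1}=T^{-1}(T^2)'\,T^{-1}=2\ui\,RD'R \ ,
\end{equation}
and first order perturbation theory gives
\begin{equation} \label{velocity}
  \vartheta_a'(E)=-2\,|JRu_a|^2<0 \ .
\end{equation}

Let $S(t)$ be the sum of $F(E,JRu_a/|JRu_a|)$ over all pairs $(a,E)$ with
$\vartheta_a(E)=t$ modulo $2\pi$. Then $S(0)$ is the sum over those
eigenstates of $H_{\rm L}$ whose energy is not an eigenvalue of $A$. Moreover,
$S(t)$ is obtained from $S(0)$ by replacing $U$ with $\ue^{-\ui t}U$. Thus
$\EE S(t)$ does not depend on $t$. We average over $t$ and substitute
$t=\vartheta_a(E)$ on each branch. Using Eq.~\eqref{velocity} and b) we find
\begin{equation} \label{average}
  \EE S(0)=\frac1{2\pi}\,\EE\int\ud E\sum_{a=1}^N|\vartheta_a'|\,
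   F\Big(E,\frac{JRu_a}{|JRu_a|}\Big)
  =\frac N\pi\int\ud E\,\Big\langle|JRu|^2\,
   F\Big(E,\frac{JRu}{|JRu|}\Big)\Big\rangle \ ,
\end{equation}
with $u$ uniform on the unit sphere. The same substitution can be applied to
the number of pairs $(a,E)$ at which $\vartheta_a(E)=t$ is a multiple
eigenphase. Its mean vanishes, because at fixed $E$ the spectrum of $U_E$ is
almost surely simple. So the eigenvalues counted in $S(0)$ are almost surely
simple.

The last integrand in Eq.~\eqref{average} is homogeneous of degree two in $u$.
We may therefore replace $\sqrt N u$ by a standard Gaussian vector $g$, whose
direction is uniform and independent of its length. This gives the right side
of Eq.~\eqref{exact} with $\zeta=JRg/\sqrt\pi$. From
$(E-H_0+\ui\Pi)Jy=(0,(D+\ui)y)$ it follows that
$G\Pi G^\dagger=JR^2J^\dagger$, so $\zeta$ has covariance $\rho(E)$. Finally,
$F=1$ yields $\EE S(0)=\int\Tr\rho\,\ud E=N+n$. Hence almost surely no
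eigenstate was omitted, and Eq.~\eqref{exact} is proved.

\subsection{Close levels}

To transfer this result we need to know that two levels rarely come close.
\emph{Let $N\ge2$, let $E$ lie outside the spectrum of $A$, and suppose that
$0<\varepsilon\le1$ and $\varepsilon\|G(E)\|\le1/2$. Then the number $\nu$ of
eigenvalues of $H_{\rm L}$ in $[E-\varepsilon,E+\varepsilon]$ satisfies}
\begin{equation} \label{close}
  \EE\big[\nu\,\one_{\nu\ge2}\big]\le
  c\,\big(1+\Tr\rho(E)\big)^2\,\varepsilon^{4/3}\ln^2N
\end{equation}
\emph{with an absolute constant $c$.} We denote the operator, Hilbert--Schmidt,
and trace norms by $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$.

For the proof, first take $\lambda=1$. Block inversion gives
$(E-H_{\rm L})^{-1}-G=J[(D-C)^{-1}-(D+\ui)^{-1}]J^\dagger$. Inverting the
identity $1-U_E=2\ui R(D-C)(1-\ui C)^{-1}(1-\ui D)R$ gives
\begin{equation}
  (D-C)^{-1}=R\big[D+\ui(1+U_E)(1-U_E)^{-1}\big]R \ .
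\end{equation}
With $M=JR$ these two formulas combine to
\begin{equation} \label{cot}
  (E-H_{\rm L})^{-1}=\frac{G+G^\dagger}{2}
   -\sum_a\cot\frac{\vartheta_a}{2}\;Mu_au_a^\dagger M^\dagger \ ,
   \qquad MM^\dagger=\pi\rho \ .
\end{equation}
By scaling, a representation of this form holds for every $\lambda$.

Let $\phi_a=N\vartheta_a/(2\pi)\in(-N/2,N/2]$ and $\delta=\varepsilon^{2/3}$.
Let $\nu_1$ be the number of terms in Eq.~\eqref{cot} with $|\phi_a|<\delta$,
and let $X$ be the sum of the other terms. Let $\nu_2$ be the number of
singular values of $X$ which are at least $1/(2\varepsilon)$. Since $\nu$
counts the singular values of $(E-H_{\rm L})^{-1}$ which are at least
$1/\varepsilon$, Weyl's inequalities give $\nu\le\nu_1+\nu_2$. Consequently
\begin{equation}
  \nu\,\one_{\nu\ge2}\le\nu_1(\nu_1-1)+2\nu_2
  \le\nu_1(\nu_1-1)+8\varepsilon^2\|X\|_1^2 \ .
\end{equation}
By c), the first term has mean $O(\delta^2)$. For the second we use
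$|\cot(\vartheta_a/2)|\le N/(\pi|\phi_a|)$ and
$\EE|Mu_a|^4\le3(\pi\Tr\rho/N)^2$. Together with b), c), and the
Cauchy--Schwarz inequality this leads to
\begin{equation}
  \EE\|X\|_1^2\le3(\Tr\rho)^2\;
  \EE\Big(\sum_{|\phi_a|\ge\delta}\frac1{|\phi_a|}\Big)^2
  \le c\,(\Tr\rho)^2\Big(\frac1\delta+\ln^2\frac N\delta\Big) \ ,
\end{equation}
and Eq.~\eqref{close} follows.

\section{Comparison} \label{Comparison}

We now prove Eq.~\eqref{main}. Fix an energy $E_0\in\bulk$ and put
$\lambda=N/\pi$ and $\Lambda=\Lambda(E_0)$. The diagonal entries of $H-E_0$
are $a_k=e_k-E_0$ and $b_j=x_j-E_0$. We compare $H-E_0$ with the matrix
$\tilde H$ which has the same coupling block $V$ and the diagonal entries
\begin{equation} \label{tilde}
  \tilde a_k=a_k+v_k^2\Lambda \ , \qquad
  \tilde b_j=\lambda\tan(b_j/\lambda) \ .
\end{equation}
Rotate the chaotic subspace of $\tilde H$ by an independent Haar matrix. By a)
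and b) its chaotic block becomes $\lambda C$. The rotated coupling block has
the law of $V$ and is independent of $C$. The rotation does not change the
eigenvalues, the regular components of the eigenvectors, or $VV^\dagger$. For
these quantities we can thus apply section \ref{Finite} at fixed $V$, with
$A=\diag(\tilde a_k)$ and $B=0$. The assumption on $H_0$ holds almost surely
for large $N$, because no $\tilde a_k$ has multiplicity greater than $N$.

In this section $p\lesssim q$ means $p\le q(\ln N)^c$ for large $N$, with a
constant $c$. For a random quantity, $X\prec q$ or $X=O_\prec(q)$ means that
for each $\eta>0$ there is an $\eta'>0$ such that, for large $N$, the norm of
$X$ exceeds $N^\eta q$ with probability at most $N^{-\eta'}$. This relation is
preserved under sums and products. By Markov's inequality it follows from the
same bound on the mean, or on a conditional mean, of the norm. All estimates
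are uniform in $E_0\in\bulk$ and in the parameters allowed by
\eqref{assumption}. Note that $|\Lambda|\lesssim1$.

\subsection{Resolvents}

The two matrices differ greatly away from $E_0$. We show that nevertheless
\begin{equation} \label{resolvent}
  \big\|(\ui-H+E_0)^{-1}-(\ui-\tilde H)^{-1}\big\|\prec N^{-1/6} \ .
\end{equation}

Write $H-E_0=d+\Omega$ and $\tilde H=\tilde d+\Omega$ with diagonal $d$ and
$\tilde d$. Let $\ell=N^{1/3}$. We call a basis state near (n) if its entry of
$d$ has modulus at most $\ell$, and far (f) otherwise. This division is
independent of $V$, and the number of near states is $\prec\ell$.

For far states both $|d|$ and $|\tilde d|$ are at least $\ell/2$, because
$|\tilde b_j|$ is at least the distance of $b_j$ from $N\mathbb Z$. By
\eqref{assumption} and the constant density of the $x_j$, the diagonal matrix
$w=|d_\uf|^{-1/2}$ satisfies $\|w\|\lesssim\ell^{-1/2}$ and $\|w\|_2\prec1$.
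The same holds for $\tilde w=|\tilde d_\uf|^{-1/2}$. Chevet's inequality
\cite{Ver18} states that
\begin{equation} \label{chevet}
  \EE\|B_1gB_2\|\le c\,\big(\|B_1\|\,\|B_2\|_2+\|B_1\|_2\,\|B_2\|\big)
\end{equation}
for a matrix $g$ of independent standard Gaussian variables and fixed $B_1$,
$B_2$. Applied at fixed levels, it gives
\begin{equation} \label{weighted}
  \|w\,\Omega_{\uf\uf}\,w\|\prec\ell^{-1/2} \ , \qquad
  \|\Omega_{\un\uf}\,w\|\prec1 \ ,
\end{equation}
and likewise for $\tilde w$.

The entries of the diagonal matrix $w(\ui-d_\uf)w$ have modulus at least one.
A Neumann series therefore yields
\begin{equation}
  \Gamma=(\ui-d_\uf-\Omega_{\uf\uf})^{-1}
   =(\ui-d_\uf)^{-1}+w\,O_\prec(\ell^{-1/2})\,w \ .
\end{equation}
It follows that $\Gamma$, $\Omega_{\un\uf}\Gamma$, and
$\Gamma\Omega_{\uf\un}$ are all $O_\prec(\ell^{-1/2})$. The near block of
$(\ui-H+E_0)^{-1}$ equals
\begin{equation}
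  \big(\ui-d_\un-\Omega_{\un\un}-\Omega_{\un\uf}\Gamma\Omega_{\uf\un}
  \big)^{-1}
\end{equation}
and has norm at most one. By block inversion the other three blocks are
$O_\prec(\ell^{-1/2})$. The same statements hold for $\tilde H$. The resolvent
identity now bounds the left side of Eq.~\eqref{resolvent} by
\begin{equation} \label{remaining}
  \big\|d_\un-\tilde d_\un+\Omega_{\un\uf}
   \big[(\ui-d_\uf)^{-1}-(\ui-\tilde d_\uf)^{-1}\big]\Omega_{\uf\un}\big\|
   +O_\prec(\ell^{-1/2}) \ .
\end{equation}

In the square bracket, the entries of far regular states are
$\lesssim a_k^{-2}$. The entries of far chaotic states are
$\tau(b_j)+O(b_j^{-2})+O(\tilde b_j^{-2})$, where
\begin{equation}
  \tau(b)=\frac1\lambda\cot\frac b\lambda-\frac1b \ .
\end{equation}
By Eq.~\eqref{weighted} all terms other than $\tau(b_j)$ contribute
$O_\prec(1/\ell)$.

On $[-E_0,N-E_0]$ the function $\tau$ is smooth and decreasing, with
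$|\tau|\lesssim1/N$, and
\begin{equation}
  \int_{-E_0}^{N-E_0}\tau(b)\,\ud b
  =\bigg[\ln\frac{\sin(b/\lambda)}{b}\bigg]_{-E_0}^{N-E_0}=\Lambda \ .
\end{equation}
Integration by parts against the counting function of the levels, together
with c), gives $\sum_j\tau(b_j)=\Lambda+O_\prec(1/N)$. Omitting the near
levels changes this sum by $O_\prec(\ell/N)$.

The terms with $\tau$ form a matrix on the near regular states with entries
$\sum_{j\text{ far}}\tau(b_j)V_{kj}\overline{V_{k'j}}$. At fixed levels its
mean is $\diag(v_k^2)\sum_{j\text{ far}}\tau(b_j)$, and each entry has
variance $\lesssim1/N$. Estimating the fluctuation in the Hilbert--Schmidt
norm, we see that this matrix equals
$\diag(v_k^2\Lambda)+O_\prec(\ell N^{-1/2})$. Its main term cancels
$a_k-\tilde a_k$ in Eq.~\eqref{remaining}. For near chaotic states
$b_j-\tilde b_j=O(\ell^3/N^2)$. Since
$\ell^{-1/2}=\ell N^{-1/2}=N^{-1/6}$, Eq.~\eqref{resolvent} is proved.

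\subsection{Covariance}

Next we evaluate $G$ and $\rho$ of Eq.~\eqref{rho} for $\tilde H$ at
$|E|\le1$. The diagonal blocks of $G$ are
\begin{equation}
  G_\reg=\Big(E-\tilde a-\frac{VV^\dagger}{E+\ui\lambda}\Big)^{-1} \ , \qquad
  G_\ch=\frac1{E+\ui\lambda}+\frac{V^\dagger G_\reg V}{(E+\ui\lambda)^2} \ ,
\end{equation}
and the off-diagonal blocks are $G_\reg V/(E+\ui\lambda)$ and
$V^\dagger G_\reg/(E+\ui\lambda)$. Let $\omega=\diag(1+|\tilde a_k|)^{-1/2}$,
so that $\|\omega\|_2\lesssim1$. Let ${\cal E}$ be the event
\begin{equation}
  \big\|\omega\,[VV^\dagger/N-\diag(v_k^2)]\,\omega\big\|_2\le N^{-2/5} \ ,
  \qquad \|V\|\le N^{11/20} \ ,
\end{equation}
which depends on $VV^\dagger$ only. The first norm has mean square
$\lesssim1/N$, and $\EE\|V\|\lesssim\sqrt N$ by Eq.~\eqref{chevet}. Hence
${\cal E}$ fails with probability $\lesssim N^{-1/20}$.

On ${\cal E}$ we expand $G_\reg$ around
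$G_0=\diag(E-\tilde a_k+\ui\pi v_k^2)^{-1}$, using
$N/(E+\ui\lambda)=-\ui\pi+O(1/N)$. The entries of $\omega G_0^{-1}\omega$ are
bounded away from zero. Thus $G_\reg-G_0=\omega X\omega$ with
$\|X\|\lesssim N^{-2/5}$. This gives $\|G_\reg-G_0\|_1\lesssim N^{-2/5}$ and
$\|G_\reg\|_1\lesssim1$. At $E=0$ the entries of $-\text{Im}\,G_0/\pi$ are the
$L_k(E_0)$, and their logarithmic derivatives in $E$ are bounded. We conclude
that on ${\cal E}$
\begin{equation} \label{covariance}
  \|\rho_\reg(E)-\diag L_k(E_0)\|_1\lesssim N^{-2/5}+|E| \ , \qquad
  \|\rho_\ch(E)-1/N\|_1\lesssim N^{-9/10} \ , \qquad
  \|G\|+\Tr\rho\lesssim1 \ .
\end{equation}

Now consider the integrand of Eq.~\eqref{exact} for the test function
$F(E_0,\psi^\reg)$. It is the average of a function $\Psi$ of
$z=(\zeta^\reg,|\zeta^\ch|)$ which obeys
$|\Psi(z)-\Psi(z')|\le3(|z|+|z'|)\,|z-z'|$. By Eq.~\eqref{covariance},
$\langle(|\zeta^\ch|-1)^2\rangle\le\langle(|\zeta^\ch|^2-1)^2\rangle
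\lesssim1/N$, so we first replace $|\zeta^\ch|$ by one. Then we realize
$\zeta^\reg$ and $\xi_{E_0}$ by applying the square roots of their covariances
to the same standard Gaussian vector. The Powers--St{\o}rmer inequality
$\|\rho_1^{1/2}-\rho_2^{1/2}\|_2^2\le\|\rho_1-\rho_2\|_1$ \cite{PowSto70}
bounds their mean square distance. On ${\cal E}$ we obtain
\begin{equation} \label{integrand}
  \Big|\Big\langle|\zeta|^2F\Big(E_0,\frac{\zeta^\reg}{|\zeta|}\Big)
   \Big\rangle-m_F(E_0)\Big|\lesssim N^{-1/5}+|E|^{1/2} \ .
\end{equation}

\subsection{Counting eigenstates}

By linearity we may assume $0\le F\le1$. Put
$\varepsilon=\exp(-\sqrt{\ln N})$. This decays faster than any power of
$1/\ln N$ and more slowly than any power of $1/N$. We exclude the finitely
many $E_0$ for which some $\tilde a_k$ vanishes.

Let $\tilde S$ be the sum of $F(E_0,\tilde\psi^\reg)$ over the eigenstates of
$\tilde H$ with energy in $[-\varepsilon,\varepsilon]$. Let $\nu$ be the
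number of its eigenvalues in $[-3\varepsilon,3\varepsilon]$. Equations
\eqref{exact}, \eqref{close}, \eqref{covariance}, and \eqref{integrand} give
\begin{equation} \label{three}
  \big|\EE[\tilde S\,\one_{\cal E}]-2\varepsilon\,m_F(E_0)\big|
    \lesssim\varepsilon^{3/2} \ , \qquad
  \EE[\nu\,\one_{\cal E}]\lesssim\varepsilon \ , \qquad
  \EE[\nu\,\one_{\nu\ge2}\one_{\cal E}]\lesssim\varepsilon^{4/3} \ .
\end{equation}

Suppose that $\nu=1$, that this eigenvalue $\tilde E$ lies in
$[-\varepsilon,\varepsilon]$, and that the norm in Eq.~\eqref{resolvent} is at
most $N^{-1/7}$. The last condition fails only with polynomially small
probability. The normal matrix $(\ui-\tilde H)^{-1}$ then has the simple
eigenvalue $(\ui-\tilde E)^{-1}$, at distance at least $\varepsilon$ from the
rest of its spectrum. We compare the spectral projections of the two
resolvents by a contour integral over the circle of radius $\varepsilon/2$
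around this point \cite{Kato}. This shows that $H-E_0$ has a simple eigenvalue
$\tilde E+O(N^{-1/7})$, whose eigenvector agrees with that of $\tilde H$ up to
a phase and an error $O(N^{-1/7}/\varepsilon)$. The value of $F$ on this
eigenstate of $H$ is at least $\tilde S-O(\varepsilon)$.

In all other cases we use only $F\ge0$. With $\tilde S\le\nu$ and
Eq.~\eqref{three} we arrive at
\begin{equation}
  \EE\sum_{|E_j-E_0|\le\varepsilon+\varepsilon^2}F(E_j,\psi_j^\reg)
  \ge2\varepsilon\,m_F(E_0)-\varepsilon^{4/3}(\ln N)^c \ .
\end{equation}
We integrate over $E_0\in\bulk$ and divide by $2(\varepsilon+\varepsilon^2)$.
As $m_F\lesssim1$, this gives
\begin{equation} \label{lower}
  \EE\sum_jF(E_j,\psi_j^\reg)\ge\int_\bulk m_F(E)\,\ud E-o(N) \ .
\end{equation}

The opposite inequality follows from a sum rule. For $F=1$ we have
$m_1=1+\sum_kL_k$. By \eqref{assumption},
$m_1(E)\le c\,(1+|\Lambda(E)|)\ln N$, whose integral outside $\bulk$ is
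$o(N)$. On $\bulk$ the function $E-v_k^2\Lambda(E)$ has derivative $1+o(1)$.
Thus $\int_\bulk L_k\,\ud E\le1+o(1)$ for all $k$. This integral equals
$1+o(1)$ except possibly for the $o(N)$ levels within $2N/\ln^2N$ of a band
edge. Therefore
\begin{equation} \label{sumrule}
  \int_\bulk m_1\,\ud E=N+n+o(N) \ , \qquad
  \int_{[0,N]\setminus\bulk}m_1\,\ud E=o(N) \ .
\end{equation}
Apply Eq.~\eqref{lower} to $F$ and to $1-F$. The left sides add up to $N+n$,
and the right sides to $N+n+o(N)$. Hence both are equalities up to $o(N)$.
This completes the proof of Eq.~\eqref{main}.

\section{Fraction of regular eigenstates} \label{Regular}

We return to one torus. As in Ref.~\cite{BKM07}, $\freg$ is the mean number of
eigenstates with $W>1/2$ divided by $n$, in the limit of large matrices.
Equation \eqref{law} gives
\begin{equation} \label{freg}
  \freg(v,\alpha)=\int_{1/\alpha}^\infty\Big(\frac1\alpha+z\Big)
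   p_\kappa(z)\,\ud z \ .
\end{equation}

To expand this for small $\alpha$ at fixed $v$, we put
$\varphi=2\pi\alpha E$ in Eq.~\eqref{Z} and separate the term $k=0$. With
$L(E)=v^2/(E^2+\pi^2v^4)$ and $h(Y)=(1+Y)\one_{Y>1}$ we get
\begin{equation} \label{split}
  \freg=\int_{|E|\le1/(2\alpha)}\ud E\;
   \big\langle h\big(L(E)|g_0|^2+r_E\big)\big\rangle \ , \qquad
  r_E=\sum_{k\ne0}L(E-k/\alpha)\,|g_k|^2 \ .
\end{equation}
Let $q(Y)$ be the probability density of $L(E)|g_0|^2$, integrated over all
real $E$. For $\beta=1$ the substitution $E=\pi v^2\sinh u$ leads to modified
Bessel functions, while for $\beta=2$ the integral is Gaussian:
\begin{equation} \label{q}
  q(Y)=\begin{cases}
   \pi^{3/2}v^3\,(8Y)^{-1/2}\,\ue^{-y}\,[K_0(y)+K_1(y)] \ , \quad
     y=\pi^2v^2Y/4 \ , & \beta=1 \ ,\\[1ex]
   \tfrac12\sqrt\pi\,v\,Y^{-3/2}\,(1+2\pi^2v^2Y)\,\ue^{-\pi^2v^2Y} \ ,
     & \beta=2 \ .
  \end{cases}
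\end{equation}

The coefficients in $r_E$ are at most $4v^2\alpha^2/k^2$, so
$\langle r_E^m\rangle=O(\alpha^{2m})$ for every $m$. In particular the event
$r_E>1/2$ contributes less than any power of $\alpha$ to Eq.~\eqref{split}.
Pairing the terms $k$ and $-k$ gives
$\langle r_E\rangle=\pi^2v^2\alpha^2/3+O(\alpha^4(1+E^2))$. For
$0\le r\le1/2$ the function $\langle h(L(E)|g_0|^2+r)\rangle$ is smooth in
$r$. It and its first two derivatives have Gaussian decay in $E$, and its
integral over $E$ is $\int_{1-r}^\infty(1+Y+r)\,q(Y)\,\ud Y$. Taylor's formula
now yields
\begin{equation} \label{expansion}
  \freg(v,\alpha)=f_0(v)+\frac{\pi^2}{3}v^2\alpha^2
   \Big[2q(1)+\int_1^\infty q(Y)\,\ud Y\Big]+O(\alpha^4) \ , \qquad
  f_0(v)=\int_1^\infty(1+Y)\,q(Y)\,\ud Y \ .
\end{equation}
There is no term linear in $\alpha$, which accounts for the apparent
independence of $\alpha$ in the numerical study. The quadratic term is strictly
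positive, so this independence is not exact.

The function $f_0$ is the universal curve asked for in Ref.~\cite{BKM07}. With
$y_0=\pi^2v^2/4$ it reads
\begin{equation} \label{f0}
  f_0(v)=\begin{cases}
   \displaystyle\Big(\frac2\pi\Big)^{3/2}\int_{y_0}^\infty
    \frac{y_0+y}{\sqrt y}\;\ue^{-y}\,[K_0(y)+K_1(y)]\,\ud y \ ,
    &\beta=1 \ ,\\[2.5ex]
   \erfc(\pi v)+2\sqrt\pi\,v\,\ue^{-\pi^2v^2} \ , &\beta=2 \ .
  \end{cases}
\end{equation}
For $\beta=1$, the normalization $\int Yq\,\ud Y=\int L\,\ud E=1$ and the
standard expansions of $K_0$ and $K_1$ give
\begin{align}
  f_0(v)&=1-\frac{(2\pi)^{3/2}}{3}\,v^3
   \Big[\ln\frac{8}{\pi^2v^2}-\gamma_{\rm E}+\frac23\Big]
   +O\big(v^5\ln v\big) && (v\to0) \ , \\
  f_0(v)&\sim\frac4\pi\,\ue^{-\pi^2v^2/2} && (v\to\infty) \ ,
\end{align}
where $\gamma_{\rm E}$ is Euler's constant. The first expression is about
$0.925$ at $v=1/(2\pi)$, and the second about $0.009$ at $v=1$. The numerical
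values reported in Ref.~\cite{BKM07} are roughly 93\% and less than 1\%.

The special functions in Eq.~\eqref{q} have appeared before. The density
$Yq(Y)$ is that of the variable $1/(u-1)$ in Ref.~\cite{KGA10}, where it
serves as a weak-coupling approximation for the largest overlap of one doorway
state. Here it has an exact meaning at every $v$. For $\alpha\to0$ it is the
distribution of $Y=W/(1-W)$ when each eigenstate is counted with its weight
$W$.

\section{Fraction of flooding eigenstates} \label{Flooding}

An eigenstate is called flooding if $\Weq/2<W<1/2$ \cite{BKM07}. By
Eq.~\eqref{law}, the fraction of such states among all eigenstates is
\begin{equation} \label{ffl}
  \ffl=\frac1{1+\alpha}\int_{1/(2+\alpha)}^{1/\alpha}(1+\alpha z)\,
   p_\kappa(z)\,\ud z \ .
\end{equation}
\emph{For all $v>0$ and $0<\alpha\le1/2$ it satisfies}
\begin{equation} \label{bounds}
  \ue^{-5-6\beta\kappa}\le1-\ffl\le12\,\ue^{-\beta\kappa/8} \ .
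\end{equation}
\emph{Thus $\ffl\to1$ if and only if $\kappa\to\infty$, however $\alpha$
varies in this range.}

For the lower bound we restrict the integral in Eq.~\eqref{Phi} to
$\cos\varphi\le0$. For $s\ge0$ this gives
$\Phi(s)\ge\frac12(\cosh\kappa/\cosh\kappa_s)^{\beta/2}
\ge\frac12\ue^{-\sqrt{\beta\kappa s}}$. Choose $s=9t^2$ with
$t=1+\sqrt{\beta\kappa}$. Then
\begin{equation}
  \langle\one_{Z\le1/3}\rangle\ge\Phi(s)-\ue^{-s/3}
  \ge\ue^{-3t^2}\big(\tfrac12\ue^{3t}-1\big)
  \ge9\,\ue^{-6-6\beta\kappa} \ .
\end{equation}
The claim follows from $1-\ffl\ge\frac23\langle\one_{Z\le1/3}\rangle$.

For the upper bound we start from
$1-\ffl\le\langle\one_{Z\le1/2}\rangle+\langle Z\one_{Z\ge2}\rangle$. We may
assume $\beta\kappa\ge8/3$, as otherwise the bound exceeds one. For
$s=3\beta\kappa/4$ we have $\kappa_s=2\kappa$, and the integrand in
Eq.~\eqref{Phi} is largest at $\varphi=\pi$. Hence
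\begin{equation}
  \langle\one_{Z\le1/2}\rangle\le\ue^{s/2}\Phi(s)
  \le\ue^{3\beta\kappa/8}\Big(\frac{\cosh(\kappa/2)}{\cosh\kappa}\Big)^\beta
  \le2^\beta\ue^{-\beta\kappa/8} \ .
\end{equation}
For $s=-3\beta\kappa/16\le-1/2$ we have $\kappa_s=\kappa/2$, and the integrand
is largest at $\varphi=0$. Hence
\begin{equation}
  \langle Z\one_{Z\ge2}\rangle\le2\,\ue^{2s}\Phi(s)
  \le2\,\ue^{-3\beta\kappa/8}\big(2\cosh(\kappa/4)\big)^\beta
  \le2^{\beta+1}\ue^{-\beta\kappa/8} \ .
\end{equation}
Adding the two estimates proves Eq.~\eqref{bounds}.

By Eq.~\eqref{dictionary} we have $\kappa=\alpha\gamma\tH/2$. The condition
for complete flooding is therefore
\begin{equation} \label{criterion}
  \gamma\tH\gg\frac1\heff \ .
\end{equation}
The condition $\gamma\tH>(\pi/\heff)^2$ of Ref.~\cite{BKM07} is sufficient for
small $\heff$, but too demanding by a factor of order $1/\heff$. It was
obtained by comparing the matrix element $v$ with the regular spacing
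$1/\alpha$, and it was checked at a single value of $\alpha$. The exact
solution shows that the quantity to be compared with this spacing is the
resonance width $2\pi v^2$.

The approach to equal weights can also be read off. From Eq.~\eqref{Z} one
finds
\begin{equation}
  \langle Z\rangle=1 \ , \qquad
  \langle Z^2\rangle-1=\coth\kappa-1+\frac2{\beta\kappa} \ .
\end{equation}
For $\kappa\ge1$ and $\kappa_s\ge\kappa/2$, Eq.~\eqref{Phi} reduces to
\begin{equation} \label{IG}
  \Phi(s)=\ue^{-\beta(\kappa_s-\kappa)/2}
   \big[1+O(\ue^{-\kappa}+\ue^{-\kappa_s})\big] \ .
\end{equation}
The leading factor is the Laplace transform of an inverse Gaussian
distribution. Taking $s$ of order $\sqrt\kappa$ shows that
$\sqrt{\beta\kappa/2}\,(Z-1)$ becomes standard normal as $\kappa\to\infty$. At
fixed $\alpha$ the weights are thus asymptotically Gaussian around $\Weq$, as
observed in Ref.~\cite{BKM07}, with width
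$\Weq(1-\Weq)\sqrt{2/(\beta\kappa)}$.

Finally we consider a wave packet started at random in the chaotic sea.
Bittrich, B\"acker, and Ketzmerick \cite{Bit14} expressed its long-time weight
on the torus, relative to equilibrium, as
$f^\infty=(1+n/N)\,\EE\sum_jW_j(1-W_j)/n$. By Eq.~\eqref{law} its limit is
\begin{equation} \label{packet}
  f^\infty=(1+\alpha)\Big\langle\frac Z{1+\alpha Z}\Big\rangle
  =\frac{1+\alpha}\alpha\Big[1-\int_0^\infty\ue^{-s}\,\Phi(\alpha s)\,\ud s
   \Big] \ .
\end{equation}
We insert Eq.~\eqref{IG}, integrate by parts, and substitute
$u=(1+1/\alpha)\beta(\kappa_{\alpha s}-\kappa)/2$. At fixed $\alpha$ and large
$\kappa$ this gives
\begin{equation}
  f^\infty=\int_0^\infty\exp\Big(-u-\frac{u^2}{2\beta\pi^2\veff^2}\Big)\ud u
   +O(\ue^{-\kappa}) \ , \qquad \veff=(1+\alpha)v \ .
\end{equation}
In this regime we have thus derived the scaling with $\veff$ that was found
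numerically in Ref.~\cite{Bit14}. For $\beta=1$ saturation is approached as
$1-1/(\pi^2\veff^2)$, whereas the $2\times2$ approximation used there gives
$1-1/(12\veff^2)$.

\section{Summary and discussion} \label{Summary}

We have determined the eigenstate statistics of regular levels coupled to a
chaotic sea at arbitrary coupling strength, Eq.~\eqref{main}. For one torus
the distribution of weights is given by Eqs.~\eqref{p} and \eqref{PW}. For
small $\heff$ it describes three regimes:

i) $\gamma\tH\ll1$: Almost all regular states exist. With time reversal
symmetry the missing fraction is of order
$(\gamma\tH)^{3/2}\,|\ln(\gamma\tH)|$.

ii) $1\ll\gamma\tH\ll1/\heff$: The regular states have disappeared, but
flooding is incomplete. With time reversal symmetry the limiting curve $f_0$
decays as $(4/\pi)\,\ue^{-\gamma\tH/8}$.

iii) $\gamma\tH\gg1/\heff$: All eigenstates flood the torus, apart from a
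fraction which is exponentially small in $\heff\gamma\tH$.

These are statements about the ensemble-averaged random matrix model, with the
limit of large matrices taken first. That the model describes a given
dynamical system is supported by the numerical comparisons in
Refs.~\cite{BKM07,Bit14} and is not proved here. Effects outside the model,
such as dynamical localization, can limit the effective Heisenberg time.

The identity \eqref{exact} requires neither large matrices nor random
couplings, and the block $A$ in it is arbitrary. It can therefore be used for
other subsystems attached to a chaotic one. An example is a second chaotic
region behind a narrow opening, for which the distribution of weights was
recently studied with a random vector model \cite{AHK26}. The joint
distribution of several eigenstates at different energies remains open.

\end{document}
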